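\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Cam}{\mathcal{C}}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Radiating solutions in 2-D stratified media\\
without far-field expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ciraolo's uniqueness and
existence theorems for the Helmholtz equation in a perturbed
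stratified plane with guided modes.

No asymptotic expansion of the Green's function is needed. The
radiating field is a superposition of plane waves plus a function in
$H^2(\RR^2)$, and one integration by parts gives the estimates for
both theorems. The argument also allows the data to decay more slowly.
\end{abstract}

\section{Introduction}

The physical solution of a Helmholtz equation in the plane is usually
selected by the condition of Sommerfeld and Rellich \cite{Rel}. In an
open waveguide this condition has to be modified, because part of the
energy travels along the guide without decay. We consider
\begin{equation}\label{helm}
\Delta u+[k^2n(x)^2+p(x,z)]u=f,\qquad (x,z)\in\RR^2 .
\end{equation}
Here $k,h>0$, the index $n$ is real and bounded, and $n$ equals a
positive constant $n_\pm$ for $\pm x>h$. The functions $p$ and $f$ are
complex valued. We put $k_\pm=kn_\pm$ and $L=\Delta+k^2n^2$.

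For $p=0$ and $n_+=n_-$, Ciraolo and Magnanini \cite{CM} imposed a
separate Rellich condition on each component of the field, and
verified it by a steepest descent analysis of the Green's function of
\cite{MS}. Ciraolo \cite{Ci} weakened the condition and admitted
$n_+\ne n_-$ and perturbations with unbounded support. His proof rests
on a uniform far-field expansion of the Green's function, for which he
refers to \cite{Ch} and \cite{CM}, on a study of its singularity, and
on a five-term splitting of the volume potential.

Later work on related problems includes uniform expansions for two
layers \cite{LYZZ}, the Sommerfeld condition for the radiating field
of a locally perturbed periodic waveguide \cite{Ki}, and microlocal
radiation conditions for networks of waveguides \cite{EM,EMQV}. A
modal condition for local defects is studied in \cite{BDHC}. The
hypotheses of these papers differ from those of \cite{Ci}, whose
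results we now state.

The operator $A\psi=\psi''+k^2n^2\psi$ is self-adjoint in $L^2(\RR)$,
with essential spectrum $(-\infty,\max k_\pm^2]$. It has $M\ge0$
eigenvalues $\beta_l^2$, with $\beta_l>\max k_\pm$. The real normalized
eigenfunctions $e_l$ and their derivatives decay exponentially.
Writing $\langle u,e_l\rangle(z)=\int u(\xi,z)e_l(\xi)\,d\xi$, we
define the guided and radiating parts of $u$ by
\[
u_l=P_lu=\langle u,e_l\rangle\,e_l\quad(1\le l\le M),\qquad
u_0=P_0u=u-\sum_{l=1}^Mu_l .
\]
Let $d(x,z)$ be the distance from the segment $[-h,h]\times\{0\}$, and
set
\[
\Omega_R=\{d\le R\},\qquad Q_R=[-R,R]^2,\qquad
D=\nabla d\cdot\nabla-ikn(x).
\]
Thus $D=\de_\nu-ikn$ on $\de\Omega_R$, where $\nu$ is the outer normal.
The radiation condition of \cite{Ci} is
\begin{equation}\label{rad}
\lim_{R\to\infty}\Big(\int_{\de\Omega_R}|Du_0|^2\,d\ell
+\sum_{l=1}^M\sqrt R\int_{\de Q_R}
|\de_\nu u_l-i\beta_lu_l|^2\,d\ell\Big)=0 .
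\end{equation}
Solutions are weak solutions in $H^1_{\rm loc}$. In the uniqueness
statement, $R$ may avoid a set of measure zero.

Let $G$ be the outgoing Green's function of $L$, that is, the kernel
of $\lim_{\ep\downarrow0}(L+i\ep)^{-1}$ (see Lemma \ref{lem split} and
Remark \ref{rem G}). The first two hypotheses are:
\begin{enumerate}[(H1)]
\item $p$ vanishes for $|x|>x_0$, for some $x_0>0$;
\item $\displaystyle\sigma:=\sup_{(\xi,\zeta)\in\RR^2}\int_{\RR^2}
|G(x,z;\xi,\zeta)p(x,z)|\,dx\,dz<1$.
\end{enumerate}

\begin{theorem}\label{teo1}
Under (H1) and (H2), equation \eqref{helm} has at most one bounded
solution satisfying \eqref{rad}.
\end{theorem}

Existence requires some decay along the guide:
\begin{enumerate}[(H1)]\setcounter{enumi}{2}
\item $p\in L^2(\RR^2)$ and
$\int_{\de\Omega_R}|p|^2\,d\ell\le c_1R^{-(3+2\delta)}$ for some
$c_1>0$ and $\delta>0$.
\end{enumerate}

\begin{theorem}\label{teo2}
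Suppose that $p$ satisfies (H2) and that both $p$ and $f$ satisfy (H1)
and (H3). Then \eqref{helm} has exactly one bounded solution
satisfying \eqref{rad}. It is the unique bounded solution of
\begin{equation}\label{LS}
u(x,z)=\int_{\RR^2}G(x,z;\xi,\zeta)\,(f-pu)(\xi,\zeta)\,d\xi\,d\zeta .
\end{equation}
\end{theorem}

In \cite{Ci} it is assumed that $\delta>\frac12$, and it is asked
whether this exponent can be lowered. Our proof gives $\delta>0$
directly. Remark \ref{rem sharp} extends it to $\delta>-\frac14$,
which is optimal when there is a guided mode.

\medskip

Section \ref{sec prel} contains the two main steps. A frequency cutoff
in $z$ puts the singularity of $G$ and all high frequencies into a
remainder in $H^2(\RR^2)$. What is left of the radiating field is a
plane-wave integral over a bounded interval, and we apply $D$ to it
and integrate by parts once. The contour we use is Sommerfeld's, as in
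\cite{CM}. A similar integration by parts, for angles away from
grazing, occurs in \cite[Section 7.1]{Zh}. Here it is carried up to
the grazing directions.

In Section \ref{sec uniq} we prove Theorem \ref{teo1}. As in \cite{Ci}
we use Green's identity and then (H2), but we test against the fields
of smooth sources instead of $G$. In Section \ref{sec exist} we prove
Theorem \ref{teo2}, with the contraction argument of \cite{Ci}.

\section{Preliminaries}\label{sec prel}

We may assume $k_+\ge k_-$ and $x_0>h$. For $\IM\lam\le0$, let
$\mu_\pm=\sqrt{k_\pm^2-\lam}$ be taken in the closed first quadrant.
Let $\psi_\pm$ be the solution of $A\psi=\lam\psi$ that equals
$e^{i\mu_\pm(|x|-h)}$ for $\pm x\ge h$. It is an entire function of
$\mu_\pm$ with values in $C^1$ of any compact interval. For
$\IM\lam<0$, the kernel of $(A-\lam)^{-1}$ is
\[
g(x,\xi;\lam)=\frac{\psi_-(\min\{x,\xi\})\,\psi_+(\max\{x,\xi\})}{W(\lam)},
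\qquad W=\psi_-\psi_+'-\psi_-'\psi_+ .
\]
The first lemma is the usual conservation of flux in one-dimensional
scattering (compare \cite{DT}).

\begin{lemma}\label{lem W}
$W(\lam)\ne0$ for real $\lam<k_+^2$. Near $\lam=k_\pm^2$, the quotient
$\mu_\pm/W$ is a holomorphic function of $\mu_\pm$.
\end{lemma}

\begin{proof}
For real $\lam<k_+^2$, the quantity $\IM(\bar\psi_-\psi_-')$ is
independent of $x$ and equals $-\RE\mu_-$. Since
$W=i\mu_+\psi_-(h)-\psi_-'(h)$,
\[
|W|^2=\mu_+^2|\psi_-(h)|^2+|\psi_-'(h)|^2+2\mu_+\RE\mu_- .
\]
The pair $(\psi_-(h),\psi_-'(h))$ is continuous in $\lam$ and never
zero. Hence $W\neq0$, and $|W|\ge c\mu_+$ as $\lam\uparrow k_+^2$.
Near $\lam=k_\pm^2$ the root $\mu_\mp$ is holomorphic in $\mu_\pm$
(the two coincide if $k_+=k_-$), and so is $W$. By the lower bound,
$W$ has at most a simple zero at $\mu_\pm=0$.
\end{proof}

Fix $\chi\in C_c^\infty(\RR)$, equal to $1$ near $[-k_+,k_+]$ and
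supported in a small neighbourhood of this interval, so that
$\pm\beta_l\notin\supp\chi$. If the neighbourhood is small enough,
Lemma \ref{lem W} gives
\begin{equation}\label{g bound}
(|g|+|\de_xg|)(x,\xi;\beta^2-i\ep)\le C|\beta^2-k_+^2|^{-1/2}
\end{equation}
for $\beta\in\supp\chi$, $x\in\RR$, $|\xi|\le x_0$ and small
$\ep\ge0$. The right-hand side is integrable on $\supp\chi$.

Let $X\subset L^1(\RR^2)$ be the space of functions $\vp$ that vanish
for $|x|>x_0$ and have finite norm $\|\vp\|_X=\|(1+|z|)\vp\|_2$. We are
free to enlarge $x_0$, and constants may depend on it. For $\vp\in X$,
the transform
\[
\hat\vp(x,\beta)=\frac1{2\pi}\int\vp(x,z)e^{-i\beta z}\,dz
\]
is an $H^1$ function of $\beta$ with values in $L^2(-x_0,x_0)$. In
particular it is bounded and locally absolutely continuous.

\begin{lemma}\label{lem split}
Let $\vp\in X$. As $\ep\downarrow0$, $(L+i\ep)^{-1}\vp$ converges
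pointwise and boundedly to a solution $w=\GG\vp$ of $Lw=\vp$, and
$\|w\|_\infty\le C\|\vp\|_X$. For $l\ge1$ we have $w_l=e_l(x)Z_l(z)$,
where
\begin{equation}\label{Z}
Z_l(z)=\int\frac{e^{i\beta_l|z-\zeta|}}{2i\beta_l}\,
\langle\vp,e_l\rangle(\zeta)\,d\zeta .
\end{equation}
Moreover $w_0=v+q$, where $\|q\|_{H^2(\RR^2)}\le C\|\vp\|_2$ and
\begin{equation}\label{v}
v(x,z)=\int\chi(\beta)e^{i\beta z}
\int g(x,\xi;\beta^2)\hat\vp(\xi,\beta)\,d\xi\,d\beta .
\end{equation}
\end{lemma}

\begin{proof}
The transform of $(L+i\ep)^{-1}\vp$ is $(A-\beta^2+i\ep)^{-1}\hat\vp$.
We split it according to
\[
I=\chi(\beta)+\big(P_0-\chi(\beta)\big)+\sum_{l=1}^MP_l .
\]
The first term gives \eqref{v} in the limit, by \eqref{g bound} and
dominated convergence. The term with $P_l$ gives $e_lZ_l$ with
$\beta_l$ replaced by $\sqrt{\beta_l^2+i\ep}$. It converges because
$\langle\vp,e_l\rangle\in L^1(\RR)$. These terms are bounded by
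$C\int\|\vp(\cdot,z)\|_2\,dz\le C\|\vp\|_X$.

In terms of the spectral variable $s$ of $A$, the operator $P_0-\chi$
is multiplication by $1-\chi(\beta)$ for $s\le k_+^2$, and by
$-\chi(\beta)$ for $s=\beta_l^2$. Wherever this factor is nonzero,
\[
|s-\beta^2|\ge c(1+|s|+\beta^2).
\]
By the spectral theorem and Plancherel's theorem, the corresponding
term $q^\ep$ is bounded by $C\|\vp\|_2$ and convergent in $L^2(\RR^2)$,
together with $Aq^\ep$ and $\de_z^2q^\ep$. The same then holds in
$H^2(\RR^2)$, and hence in the uniform norm.

Bounded convergence gives $Lw=\vp$ and $P_lw=e_lZ_l$.
\end{proof}

By the Riesz theorem, $\GG\vp(x,z)$ is the absolutely convergent
integral of $\vp$ against a kernel $G(x,z;\cdot)$. Thus (H2) and
Tonelli's theorem give
\begin{equation}\label{H2}
\int|p\,\GG\vp|\le\sigma\|\vp\|_1,\qquad\vp\in X .
\end{equation}
Letting $\ep\downarrow0$ in the symmetry relation for $(L+i\ep)^{-1}$,
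and in $(L+i\ep)^{-1}L\Psi=\Psi-i\ep(L+i\ep)^{-1}\Psi$, we also get
\begin{equation}\label{sym}
\int\Psi\,\GG\vp=\int\vp\,\GG\Psi,\qquad \GG L\Psi=\Psi
\qquad(\vp\in X,\ \Psi\in C_c^\infty(\RR^2)).
\end{equation}

\begin{remark}\label{rem G}
This $G$ is the Green's function of \cite{MS,CM,Ci}, which is the
eigenfunction expansion of $e^{i|z-\zeta|\sqrt A}/(2i\sqrt A)$. Indeed,
$(L+i\ep)^{-1}$ is given by that expression with $A+i\ep$ in place of
$A$, and the spectral multiplier is at most $|s|^{-1/2}$ in modulus.
For compactly supported test functions, the spectral measure has a
bounded density near $s=0$, by Stone's formula and Lemma \ref{lem W}.
So the two agree by dominated convergence.
\end{remark}

The next lemma takes the place of the far-field expansion.

\begin{lemma}\label{lem plane}
Let $\kappa>0$, and let $\mu=\sqrt{\kappa^2-\beta^2}$ be taken in the
closed first quadrant. Let $b\in L^1(\RR)$ have compact support, with
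$\mu b$ absolutely continuous on a compact interval $J$ whose interior
contains $[-\kappa,\kappa]$. For $(y,z)=(r\cos\theta,r\sin\theta)$,
$|\theta|<\pi/2$, set
\[
V(y,z)=\int b(\beta)e^{i(\mu y+\beta z)}\,d\beta,\qquad
E=\de_rV-i\kappa V .
\]
\begin{enumerate}[(i)]
\item $|E|\le C\big(\|b\|_1+\|\mu b\|_{W^{1,1}(J)}\big)/y$, where $C$
depends only on $\kappa$, $J$ and $\supp b$.
\item Suppose also that $\mu b$ is a holomorphic function of $\mu$
near each of the points $\beta=\pm\kappa$. Then
$|E|\le Ce^{-cy}+\omega(r,\theta)/r$, where $c>0$, $\omega$ is bounded,
and $\omega\to0$ as $r\to\infty$ for each $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A part of $b$ supported at positive distance from $[-\kappa,\kappa]$
contributes at most $C\|b\|_1e^{-cy}$. After a smooth cutoff we may
therefore assume that $b$ is supported inside $J$.

Put $\beta=\kappa\sin t$ and $\mu=\kappa\cos t$, where $t$ runs over
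the polygon $\Cam$ with vertices
\[
-\tfrac\pi2+iT,\qquad-\tfrac\pi2,\qquad\tfrac\pi2,\qquad\tfrac\pi2-iT .
\]
For $T$ large, $a(t)=\mu b$ is absolutely continuous on $\Cam$ and
vanishes at its ends. We have
\[
E=i\kappa\int_\Cam a(t)\,[\cos(t-\theta)-1]\,
e^{i\kappa r\cos(t-\theta)}\,dt,
\]
and the exponential has modulus at most $1$. Since
$\cos\tau-1=-\tan\frac\tau2\,\sin\tau$, an integration by parts gives
\begin{equation}\label{parts}
rE=-\int_\Cam\frac{d}{dt}\Big(a(t)\tan\frac{t-\theta}2\Big)
e^{i\kappa r\cos(t-\theta)}\,dt .
\end{equation}
The tangent has simple poles at $t=\theta\pm\pi$. If $\rho$ is their
distance from the contour, then the tangent is $\OO(1/\rho)$ on each
side of the polygon, and so is the $L^1$ norm of its derivative. Hence
\begin{equation}\label{rho}
r|E|\le C\big(\|a\|_\infty+\|a'\|_1\big)/\rho .
\end{equation}
On $\Cam$ we have $\rho=\frac\pi2-|\theta|\ge\cos\theta$, which proves
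(i).

For (ii), assume by symmetry that $\theta\ge0$. Only the corner
$-\frac\pi2$ can then be close to a pole, and $a$ is holomorphic near
that corner. By Cauchy's theorem we may cut it off in \eqref{parts}
along the chord from $-\frac\pi2+i\tau_0$ to $-\frac\pi2+\tau_0$, with
$\tau_0>0$ small and fixed. On the chord,
\[
\IM\cos(t-\theta)=\sin(\theta-\RE t)\sinh(\IM t)\ge0 .
\]
So \eqref{rho} holds with $\rho\ge\tau_0/\sqrt2$, and $\omega=r|E|$ is
bounded.

Finally, fix $\theta$ and let $r\to\infty$ in \eqref{parts} on the
original contour. The vertical sides contribute $o(1)$ by dominated
convergence, since the exponential has modulus
$e^{-\kappa y\sinh|\IM t|}$ there. The horizontal side contributes
$o(1)$ by the Riemann--Lebesgue lemma, with $\cos(t-\theta)$ as the
variable on either side of $t=\theta$.
\end{proof}

\begin{lemma}\label{lem v}
Let $\vp\in X$ and let $v$ be given by \eqref{v}. Then $v$ and
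$\nabla v$ are bounded, and they tend to $0$ as $|z|\to\infty$,
uniformly for bounded $x$. As $R\to\infty$,
\[
\int_{\de\Omega_R}|Dv|^2\,d\ell\to0 .
\]
If $\vp$ has compact support, then also
$\int_{\de\Omega_R}|Dv|\,d\ell\to0$.
\end{lemma}

\begin{proof}
By \eqref{g bound}, the transforms of $v$ and $\nabla v$ are bounded
continuous functions of $x$ with values in $L^1(d\beta)$. The first
assertion follows, because the Riemann--Lebesgue lemma is uniform on
compact subsets of $L^1$. In particular, for fixed $N>x_0$, the part
of $\de\Omega_R$ in $|x|\le N$ contributes $o(1)$ to both integrals.

For $\pm x>x_0$ we have $v=V(|x|-h,z)$ and $Dv=E$, with $\kappa=k_\pm$
and
\[
b(\beta)=\frac{\chi(\beta)}{W(\beta^2)}
\int\psi_\mp(\xi)\hat\vp(\xi,\beta)\,d\xi .
\]
The functions $\mu_+$, $\mu_-$ and $\hat\vp$ are locally absolutely
continuous in $\beta$. By Lemma \ref{lem W}, so is $\mu_\pm b$ near
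$[-k_\pm,k_\pm]$. If $\vp$ has compact support, then $\hat\vp$ is
entire in $\beta$, and Lemma \ref{lem W} gives the hypothesis of
Lemma \ref{lem plane}(ii) as well.

On each quarter circle of $\de\Omega_R$, the arc length measured from
$|x|=h$ lies between $y=|x|-h$ and $\pi y/2$. By Lemma
\ref{lem plane}, the part of $\de\Omega_R$ in $|x|>N$ thus contributes
at most $C/(N-h)$ to the first integral. It contributes at most
$Ce^{-cN}+\int\omega(R,\theta)\,d\theta=Ce^{-cN}+o(1)$ to the second.
Now let $R\to\infty$ and then $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{sec uniq}

The solution $u$ is only known to be bounded, so we shall pair it with
an $L^1$ estimate for $Dw_0$. (At this point \cite{Ci} multiplies two
squared $L^2$ norms, of orders $R$ and $R^{-1}$, which by itself gives
only a bounded product.) We write $S_R=\{R<d<2R\}$ and
$D_l=\sgn(z)\,\de_z-i\beta_l$. Since $|\nabla d|=1$, the quantity
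$\frac1R\int_{S_R}$ is the mean of $\int_{\de\Omega_r}$ over $R<r<2R$.

\begin{lemma}\label{lem test}
Let $\vp\in C_c^\infty(\RR^2)$, $w=\GG\vp$ and $c>0$. As $R\to\infty$,
\[
\frac1R\int_{S_R}|Dw_0|\to0,\qquad
\frac1R\int_{S_R}e^{-c|x|}|w_0|\to0,\qquad
\frac1R\int_{S_R}|w_0|^2=\OO(1).
\]
\end{lemma}

\begin{proof}
The two limits hold for $v$ by Lemma \ref{lem v}. They hold for $q$ by
the Cauchy--Schwarz inequality, since $q\in H^1(\RR^2)$ and
$|S_R|=\OO(R^2)$.

For the last bound we use Rellich's flux identity. As $Lw_0=P_0\vp$,
\[
k\int_{\de\Omega_r}n|w_0|^2\,d\ell
=\IM\int_{\Omega_r}\bar w_0P_0\vp
-\IM\int_{\de\Omega_r}\bar w_0Dw_0\,d\ell .
\]
Here $w_0$ is bounded, $P_0\vp\in L^1$, and $n\ge n_->0$ outside a part
of $\de\Omega_r$ of length $4h$. Hence
$\int_{\de\Omega_r}|w_0|^2\le C+C\int_{\de\Omega_r}|Dw_0|$, and we
average in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
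By \eqref{H2} and \eqref{sym}, $\int|p\Psi|\le\sigma\|L\Psi\|_1$ for
$\Psi\in C_c^\infty(\RR^2)$. Translating a fixed $\Psi$ in $z$ and
using (H1), we find
\begin{equation}\label{p}
\int_{|z|<R}|p|=\OO(R).
\end{equation}

Let $u$ be the difference of two solutions. It is bounded, solves
$Lu=-pu$, and satisfies \eqref{rad}. Put $U_l=\langle u,e_l\rangle$.
Testing the equation with $e_l(x)$ times a test function of $z$, which
the exponential decay of $e_l$ and $e_l'$ permits, gives
\[
U_l''+\beta_l^2U_l=-\langle pu,e_l\rangle\in L^1_{\rm loc}(\RR).
\]
So $U_l$ is bounded and $C^1$. Condition \eqref{rad} on the sides
$z=\pm R$ of $Q_R$ shows that $D_lU_l\to0$ as $|z|\to\infty$. Hence
$U_l'$ is bounded, and $|Du_l|\le Ce^{-c|x|}$.

Take $\vp\in C_c^\infty(\RR^2)$ and $w=\GG\vp$. Let $\eta$ be $1$ on
$[0,R]$, affine on $[R,2R]$, and $0$ on $[2R,\infty)$. Test the
equation of $w_0$ with $\eta(d)u$ and that of $u$ with $\eta(d)w_0$.
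Both test functions are bounded, compactly supported and in $H^1$.
Subtracting, we obtain
\begin{equation}\label{green0}
\int\eta(d)\,(uP_0\vp+puw_0)
=\frac1R\int_{S_R}\Big(u\,Dw_0-w_0\,Du_0-\sum_{l=1}^Mw_0\,Du_l\Big).
\end{equation}
The right-hand side tends to $0$ by Lemma \ref{lem test}. For its
middle term we use \eqref{rad} and the Cauchy--Schwarz inequality. The
same computation in one variable gives, for $l\ge1$,
\begin{equation}\label{greenl}
\int\eta(|z|)\,(uP_l\vp+puw_l)
=\frac1R\int_{R<|z|<2R}(U_l\,D_lZ_l-Z_l\,D_lU_l)\,dz .
\end{equation}
This also tends to $0$, because by \eqref{Z} the function $Z_l$ is
bounded and $D_lZ_l=0$ for large $|z|$.

On the support of $p$, the difference $\eta(d)-\eta(|z|)$ vanishes
unless $d>R$ and $|z|<2R$. There it has modulus at most
$(d-|z|)/R\le x_0^2/R^2$. By \eqref{p}, replacing $\eta(|z|)$ with
$\eta(d)$ in the term $puw_l$ of \eqref{greenl} costs $\OO(1/R)$.

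Now add \eqref{green0} and all the identities \eqref{greenl}, and let
$R\to\infty$. Each $P_l\vp$ is integrable, and so is $pw$ by
\eqref{H2}. Dominated convergence gives $\int u\vp=-\int puw$, whence
\[
\Big|\int u\vp\Big|\le\sigma\|u\|_\infty\|\vp\|_1 .
\]
Since $\vp$ is arbitrary, $\|u\|_\infty\le\sigma\|u\|_\infty$, and so
$u=0$.
\end{proof}

\section{Proof of Theorem \ref{teo2}}\label{sec exist}

\begin{lemma}\label{lem rad}
For every $\vp\in X$, the function $w=\GG\vp$ satisfies \eqref{rad}.
\end{lemma}

\begin{proof}
The term $v$ is covered by Lemma \ref{lem v}. For $F\in H^1(\RR^2)$,
integration along the outer normal rays gives
\[
\int_{\de\Omega_R}|F|^2\,d\ell\le2\int_{d>R}|F|\,|\nabla F|\to0 .
\]
We apply this to $q$ and to its first derivatives, and conclude that
$\int_{\de\Omega_R}|Dw_0|^2\,d\ell\to0$.

For $l\ge1$, the sides $x=\pm R$ of $Q_R$ give exponentially small
terms, because $Z_l$ and $Z_l'$ are bounded. On the other two sides
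$\de_\nu w_l-i\beta_lw_l=e_lD_lZ_l$, and \eqref{Z} gives
\begin{equation}\label{tail}
|D_lZ_l(\pm R)|\le\int_{|\zeta|>R}|\langle\vp,e_l\rangle|\,d\zeta
\le CR^{-1/2}\|\vp\|_X .
\end{equation}
The guided terms in \eqref{rad} are therefore $\OO(R^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Since $|z|\le d$ and $\int_1^\infty R^2R^{-3-2\delta}\,dR<\infty$, both
$f$ and $p$ belong to $X$. If $u$ is bounded, then $pu\in X$, and
\eqref{sym} and \eqref{H2} give
\[
\Big|\int\Psi\,\GG(pu)\Big|=\Big|\int pu\,\GG\Psi\Big|
\le\sigma\|u\|_\infty\|\Psi\|_1,\qquad\Psi\in C_c^\infty(\RR^2).
\]
Thus $u\mapsto\GG(f-pu)$ is a contraction of $L^\infty(\RR^2)$, and
\eqref{LS} has exactly one bounded solution. As $f-pu\in X$, this
solution satisfies \eqref{helm} by Lemma \ref{lem split} and
\eqref{rad} by Lemma \ref{lem rad}. Uniqueness is Theorem \ref{teo1}.
\end{proof}

\begin{remark}\label{rem sharp}
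Theorem \ref{teo2} remains true for $\delta>-\frac14$. Let $\vp$
satisfy (H1) and (H3) with such a $\delta$, and let $\vp^j$, $j\ge0$,
be its restriction to $2^j\le1+|z|<2^{j+1}$. The numbers
$m_j=2^{3j/4}\|\vp^j\|_2=\OO(2^{-j(\delta+1/4)})$ are summable. Denote
by $v^j$ the function \eqref{v} for $\vp^j$. The proofs of Lemmas
\ref{lem split} and \ref{lem v} give
\[
|\GG\vp^j|+|Dv^j|\le C2^{j/2}\|\vp^j\|_2,\qquad
|Dv^j|\le\frac{C2^j\|\vp^j\|_2}{|x|-h}\quad(|x|>x_0).
\]
Using the first bound for $|x|\le x_0+2^{j/2}$ and the second
elsewhere, we get $\int_{\de\Omega_R}|Dv^j|^2\,d\ell\le Cm_j^2$. The
integral in \eqref{tail} is at most $C2^{j/2}\|\vp^j\|_2$, and it
vanishes for $R>2^{j+1}$. So the expression in \eqref{rad}, evaluated
on $\GG\vp^j$, is at most $Cm_j^2$ for all $R\ge1$. It also tends to
$0$ for each $j$.

The square root of that expression is a seminorm. Hence the sum
$\sum_j\GG\vp^j$, which converges uniformly and in $H^2_{\rm loc}$,
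satisfies \eqref{rad}. The bound on $\GG\vp^j$ does not depend on the
phase of $\vp$, so this sum is the absolutely convergent integral of
$\vp$ against $G$. The contraction estimate passes to the limit from
the partial sums, and the proof ends as before.

If $M\ge1$, the value $\delta=-\frac14$ is not admissible. Take $p=0$,
and let $f=e_1(x)z^{-5/4}e^{-i\beta_1z}$ for $|x|<h$, $z>1$, with
$f=0$ elsewhere. For any bounded solution, the equation for $U_1$
gives
\[
e^{i\beta_1z}D_1U_1={\rm const}-4z^{-1/4}\int_{-h}^he_1^2\,dx,
\qquad z>1 .
\]
Then $\sqrt R\,|D_1U_1(R)|^2$ does not tend to $0$, and \eqref{rad}
fails.
\end{remark}

\end{document}
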